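\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\uc}{\mathcal{U}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
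\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Cluster characters without cluster-tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cat$ be a Hom-finite algebraic triangulated category over $\C$ with a Serre functor. Let $T$ be a rigid object whose reduction has a bounded noetherian t-structure, compatible with the Serre functor and satisfying a constructibility condition. We show that cluster characters chosen on the shifts of the heart, with common invertible values on $T$, extend uniquely to $\cat$. The multiplication formula holds for extension spaces of any dimension. When the reduction vanishes and $\cat$ is 2-Calabi--Yau, we recover Palu's cluster character. When $T=0$, we obtain cluster characters on the derived categories of K3 surfaces, abelian surfaces and dg preprojective algebras, which have no cluster-tilting object.
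\end{abstract}

\maketitle

\section*{Introduction}

Cluster characters are the maps through which 2-Calabi--Yau categories categorify cluster algebras. The first one was found by P.~Caldero and F.~Chapoton \cite{CC}, and its multiplicative properties were studied by P.~Caldero and B.~Keller \cite{CK}. Y.~Palu \cite{P1} took as a definition the formulas $X(L\oplus M)=X(L)X(M)$ and
$$
X(L)X(M)=X(B)+X(B').
$$
In the second one, $\Ext^1(L,M)$ has dimension one, and $B$, $B'$ are the non-split extensions between $L$ and $M$. He proved that each cluster-tilting object of a Hom-finite 2-Calabi--Yau triangulated category gives rise to such a map.

This theorem has since been extended in two directions. First, the formula has been strengthened. Following \cite{CK} and the work of Geiss--Leclerc--Schr\"oer \cite{GLS} on modules over preprojective algebras, Palu \cite{P2} treated extension spaces of any dimension. Keller--Plamondon--Qin \cite{KPQ} refined his formula to subspaces, and motivic versions appear in \cite{XXY}. Second, the setting has been enlarged to Frobenius categories \cite{FK}, Hom-infinite categories \cite{Pl}, infinite clusters \cite{JP} and extriangulated categories, see \cite{GP} and \cite{DXZ}.

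All these extensions of Palu's theorem start from a cluster-tilting object or subcategory. If the Caldero--Chapoton formula is applied to an object which is only rigid, it produces the generalised friezes of \cite{HJ}, which need not be cluster characters. Yet many 2-Calabi--Yau categories, such as the derived category of a K3 surface, have no cluster-tilting object.

In this article, we show that a bounded t-structure can take the place of all or part of the cluster-tilting object. A rigid object $T$ is cluster-tilting when its Iyama--Yoshino reduction $\cat_T$ is zero. We only ask that $\cat_T$ have a suitable bounded t-structure, and we replace the 2-Calabi--Yau property by the existence of a Serre functor. Theorem~\ref{theo:main} then classifies the cluster characters which are invertible at $T$ and satisfy the refined multiplication formula: they are obtained by choosing one such character on each shift of the heart. The only condition relating the different shifts is that the characters agree on the summands of $T$. This gives a canonical character with values in Laurent polynomials, which is Palu's in his setting. In the 2-Calabi--Yau case, if the heart has finite length and finitely many simple objects, we also get a character sending the summands of $T$ and all shifts of the simple objects to independent variables.

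We work with algebraic categories over $\C$, whereas \cite{P1} allows any algebraically closed field and needs no enhancement. The hypothesis on $T$ cannot just be deleted, see section~\ref{ss:counter}.

The proof does not use quiver Grassmannians. We read the formula of \cite{KPQ} as invariance under the classical Fourier transform of homogeneous constructible functions, cf.\ \cite{Br}. The main tool is a rotation formula, which compares the failure of this invariance at the three cuts of a three-step filtration. The character is built by repeatedly exchanging the two truncations of an object, a process modelled on Langton's elementary modifications \cite{La}. Our use of families is close to the ind-constructible categories of \cite{KS}.

Section~\ref{s:main} contains the statements. Section~\ref{s:fam} deals with families of objects, and section~\ref{s:rot} with the rotation formula. In section~\ref{s:glue}, we glue characters along a t-structure. The theorem and its corollaries are proved in section~\ref{s:mf}, and section~\ref{s:ex} gives examples.

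\tableofcontents

\section{Main result}\label{s:main}

Let $\cat$ be a $\C$-linear triangulated category with split idempotents and suspension $\Sigma$. Put $\E(L,M)=\cat(L,\Sigma M)$. For $\eps\in\E(L,M)$, let $\mt\eps$ be the middle term of a triangle
$$
M\longrightarrow \mt\eps\longrightarrow L\stackrel{\eps}{\longrightarrow}\Sigma M .
$$
We assume that $\cat$
\begin{itemize}
\item[a)] is Hom-finite and algebraic: $\cat=H^0\ac$ for a small pretriangulated dg category $\ac$,
\item[b)] has a Serre functor $\mathbb{S}$.
\end{itemize}
Let $\nu$ be the autoequivalence $\Sigma^{-2}\mathbb{S}$. Serre duality gives perfect bifunctorial pairings
$$
\ps{\;}{\;}:\E(L,M)\times\E(M,\nu L)\longrightarrow\C .
$$
The object $\nu L$, together with these pairings, is unique up to isomorphism. If $\cat$ is 2-Calabi--Yau, we may take $\nu L=L$.

Families of objects over complex varieties are defined in section~\ref{s:fam}. Let $A$ be a commutative ring. An $A$-valued function on the isomorphism classes of a subcategory is \emph{constructible} if it induces a constructible function on the base of every family of objects of this subcategory. All integrals are taken with respect to the Euler characteristic $\chi$.

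\begin{defi}\label{def:strong}
Let $\ec$ be a full additive subcategory of $\cat$, closed under extensions, with $\nu\ec=\ec$. A strong cluster character on $\ec$ is a constructible function $X:\operatorname{obj}(\ec)\to A$ such that $X(0)=1$ and, for all $L,M\in\ec$ and $\eps\in\E(L,M)$,
$$
X(\nu L)=X(L),\qquad X(L\oplus M)=X(L)X(M),
$$
\begin{equation}\label{eq:mf}
X(L)X(M)=X(\mt\eps)+\int_{\eta\in\E(M,\nu L),\ \ps{\eps}{\eta}=1}X(\mt\eta).
\end{equation}
\end{defi}

If $\cat$ is 2-Calabi--Yau, the case $\dim\E(L,M)=1$ shows that $X$ is a cluster character in the sense of \cite{P1}. Integrating \eqref{eq:mf} over the lines of a subspace $V\subset\E(L,M)$ gives
$$
\dim V\cdot X(L)X(M)=\int_{[\eps]\in\PP V}X(\mt\eps)+\int_{[\eta]\in\PP\E(M,\nu L)\setminus\PP V^\perp}X(\mt\eta),
$$
which is the form taken by the formulas of \cite{KPQ} and, for $V=\E(L,M)$, of \cite{P2}.

Let $T$ be a basic object, possibly zero, with $\E(T,T)=0$ and $\nu T\simeq T$. Let $\zc$ be the full subcategory of the objects $M$ with $\E(T,M)=0$, or equivalently $\E(M,T)=0$. The \emph{reduction} $\cat_T$ is the quotient of $\zc$ by the ideal $(T)$ of morphisms factoring through $\add T$. We use the following result of \cite[section 4]{IY}.

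\begin{prop}\label{prop:IY}
The category $\cat_T$ is triangulated. If $\langle1\rangle$ is its suspension, there are bifunctorial isomorphisms $\E(L,M)\simeq\cat_T(L,M\langle1\rangle)$ for $L,M\in\zc$. Through them, each triangle of $\cat$ with terms in $\zc$ induces a triangle of $\cat_T$.
\end{prop}

Given a bounded t-structure on $\cat_T$, let $\zc^{[i,j]}\subset\zc$ consist of the objects whose cohomology in $\cat_T$ lies in degrees $i,\ldots,j$. Put $\hc_i=\zc^{[i,i]}$. These subcategories contain $\add T$ and are closed under extensions, and $\hc_i/(T)$ is a shift of the heart. Our last assumption is that
\begin{itemize}
\item[c)] $\cat_T$ is endowed with a bounded t-structure such that
\begin{itemize}
\item[i)] the heart is noetherian,
\item[ii)] $\nu\hc_i=\hc_i$ for all $i$,
\item[iii)] for each $i$, there are countably many families of objects of $\hc_i$ such that every object of $\hc_i$ is isomorphic in $\cat_T$ to a member of one of them.
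\end{itemize}
\end{itemize}
Condition c) is empty when $\cat_T=0$. Condition ii) is automatic in the 2-Calabi--Yau case. Conditions i) and iii) hold for a heart of finite length with countably many simple objects (section~\ref{s:fam}), and for coherent sheaves on a smooth projective surface (section~\ref{ss:surf}).

\begin{theo}\label{theo:main}
Assume a), b) and c). For each $i\in\Z$, let $\varphi_i$ be a strong cluster character on $\hc_i$ with values in $A$. Assume that the $\varphi_i$ coincide on $\add T$ and that $\varphi_i(T)$ is invertible. Then there is a unique strong cluster character on $\cat$ which extends all the $\varphi_i$.
\end{theo}

Let $x_1,\ldots,x_n$ be variables indexed by the $\nu$-orbits of indecomposable summands of $T$. For $T'\in\add T$, let $x^{T'}$ be the monomial recording its multiplicities. We use the same notation for classes in $K_0(\add T)$.

\begin{cor}\label{cor:can}
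Under a), b) and c), there is a unique strong cluster character
$$
X:\cat\longrightarrow\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]
$$
which sends each $T'\in\add T$ to $x^{T'}$ and vanishes on all other objects of the $\hc_i$.

Every basic cluster-tilting object $T$ satisfies $\nu T\simeq T$ and $\cat_T=0$. If moreover $\cat$ is 2-Calabi--Yau, then $X(M)=X^T_{\Sigma M}$, where $X^T$ is the character of \cite{P1}.
\end{cor}

\begin{cor}\label{cor:simple}
Assume that $\cat$ satisfies a) and is 2-Calabi--Yau. Assume that $\cat_T$ has a bounded t-structure whose heart has finite length and finitely many simple objects. Let $S_{i,1},\ldots,S_{i,p}$ be the indecomposable objects of $\hc_i$ which are simple in $\hc_i/(T)$. Then there is a strong cluster character
$$
X:\cat\longrightarrow\Q[x_1^{\pm1},\ldots,x_n^{\pm1}][\,y_{i,k}\mid i\in\Z,\ 1\le k\le p\,]
$$
with $X(T')=x^{T'}$ for $T'\in\add T$ and $X(S_{i,k})=y_{i,k}$.
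\end{cor}

\section{Families of objects}\label{s:fam}

Varieties need not be irreducible, and points are closed points. We freely replace a constructible set by the disjoint union of the strata of a finite stratification, so that all bases may be taken affine. A function on $S$ is constructible as soon as its pull-back along a surjective morphism $S'\to S$ is. We use Fubini's theorem for Euler integrals without comment. In particular, an integral is unchanged by pull-back along a surjective affine map of affine spaces.

An irreducible complex variety is not a countable union of proper closed subsets. By noetherian induction, this gives:
\begin{itemize}
\item[(K1)] A countable cover of a variety by constructible subsets has a finite subcover.
\item[(K2)] A tower $S_0\leftarrow S_1\leftarrow\cdots$ of non-empty varieties has a compatible sequence of points.
\end{itemize}
For (K2), use (K1) to find a point of $S_0$ in the image of every $S_j$, pass to the fibres over it, and repeat.

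We identify $\cat$ with the perfect derived category $\per\ac$. A \emph{family} over $S=\operatorname{Spec}R$ is an object $B$ of $\per(\ac\otimes R)$. Its members are the derived fibres $B_s\in\cat$. Pull-backs, shifts and cones of families are families. So is $\nu B$, since the Serre functor is the derived tensor product with the dual bimodule $D\ac$.

\begin{lem}\label{lem:free}
Let $B,B'$ be families over $S$, and let $i\in\Z$. After stratifying $S$, the module $\Hom(B,\Sigma^iB')$ is free of finite rank on each stratum, with fibre $\cat(B_s,\Sigma^iB'_s)$ at $s$.
\end{lem}

\begin{proof}
The complex $K=\operatorname{RHom}(B,B')$ has finitely generated cohomology modules and commutes with derived base change. Indeed, this is clear for constant families, and it passes to cones and summands. Shrink $S$ so that it is smooth of dimension $d$ and $H^iK,\ldots,H^{i+d}K$ are free. Residue fields have projective dimension $d$, so the Tor spectral sequence gives $H^i(K\otimes^L\C_s)=H^iK\otimes\C_s$. We conclude by noetherian induction.
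\end{proof}

On the strata, composition of morphisms is a regular map. This has two consequences.
\begin{itemize}
\item[(F1)] For two families $L,M$, the pairs $(s,\eps)$ with $\eps\in\E(L_s,M_s)$ form a variety. It carries a tautological morphism $L\to\Sigma M$, hence a family with members $\mt\eps$.
\item[(F2)] The set of $s$ with $B_s\simeq B'_s$ is constructible, since it is the image of the variety of pairs of mutually inverse morphisms.
\end{itemize}
By (F1), the iterated extensions of countably many objects form countably many families. This proves c) iii) for a heart of finite length with countably many simple objects.

Assume c). Since $\cat$ is Krull--Schmidt, two objects of $\zc$ are isomorphic in $\cat_T$ if and only if they become isomorphic in $\cat$ after adding objects of $\add T$. Let $i\le m<j$. A \emph{presentation} of $B\in\zc^{[i,j]}$ is an isomorphism
$$
B\oplus T'\simeq\mt\kappa,\qquad T'\in\add T,\quad \kappa\in\E(V,U),\quad U\in\zc^{[i,m]},\quad V\in\zc^{[m+1,j]} .
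$$
One obtains a presentation by applying proposition~\ref{prop:IY} to the truncation triangle of $B$ and adding an object of $\add T$ to $U$.

\begin{lem}\label{lem:cover}
Let $B$ be a family of objects of $\zc$ over $S$. Its members lie in a single $\zc^{[i,j]}$. For any such $i,j$ and any $i\le m<j$, there are a surjection $S'\to S$, a morphism of families $\kappa:V\to\Sigma U$ over $S'$ and an object $T'\in\add T$ with the following property: for each $s'$ over $s$, there is a presentation $B_s\oplus T'\simeq\mt\kappa_{s'}$.
\end{lem}

\begin{proof}
By c) iii) and (F1), each $\zc^{[i,j]}$ is exhausted, up to isomorphism in $\cat_T$, by countably many families. There are countably many isomorphism classes in $\add T$. So (F2) and (K1) give the first claim.

Likewise, there are countably many morphisms of families $\kappa^l:V^l\to\Sigma U^l$ over varieties $S^l$, and objects $T^l\in\add T$, which provide a presentation of every object of $\zc^{[i,j]}$. The sets
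$$
\{(s,t)\in S\times S^l\mid B_s\oplus T^l\simeq\mt\kappa^l_t\}
$$
are constructible, and the images of finitely many of them cover $S$. Let $S'$ be their disjoint union, and make the $T^l$ equal by adding summands to the $U^l$.
\end{proof}

\section{The rotation formula}\label{s:rot}

This section uses only a) and b).

\subsection{Fourier transform}

Let $V$ and $V'$ be dual finite-dimensional vector spaces. A constructible function $g:V'\to A$ is \emph{homogeneous} if $g(ty)=g(y)$ for all $t\in\C^\times$. Its transform is the homogeneous function
$$
\widehat g(v)=g(0)-\int_{\ps vy=1}g(y)=g(0)-\int_{[y]\in\PP V',\ \ps vy\ne0}g(y)
$$
on $V$. For a subspace $U\subset V'$, we have $\widehat{\one_U}=\one_{U^\perp}$.

\begin{lem}\label{lem:four}
Let $g$ be homogeneous.
\begin{enumerate}
\item The transform of $\widehat g$ is $g$.
\item Let $V'=V_1'\oplus V_2'$, and let $g$ be homogeneous in each variable. Then the transform of $\widehat g(?,v_2)$ at $y_1$ equals the transform of $g(y_1,?)$ at $v_2$. Moreover, $\widehat g(?,0)$ is the transform of $g(?,0)$.
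\item For a subspace $V_0\subset V$ and elements $v_0\in V$, $y_0\in V'$, $\mu\in\C$, we have
$$
\int_{y\in y_0+V_0^\perp,\ \mu+\ps{v_0}{y}\neq0}g(y)=\int_{v\in V_0,\ \mu-\ps{v}{y_0}\ne0}\widehat g(v_0+v).
$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $g=\big(g(0)-\int_{\PP V'}g\big)\one_{\{0\}}+\int_{l\in\PP V'}g(l)\one_l$. By Fubini's theorem, it suffices to treat $g=\one_U$ for a subspace $U$. In (2), applying this to each variable, we may take $U=U_1\oplus U_2$. Then (1) and (2) are clear.

For (3), put $A_1=U\cap(y_0+V_0^\perp)$ and $A_2=V_0\cap(U^\perp-v_0)$. The non-vanishing locus of an affine function on a non-empty affine space has Euler characteristic $1$ if the function is a non-zero constant, and $0$ otherwise. Now $\ps{v_0}{?}$ vanishes on $U\cap V_0^\perp$ if and only if $v_0\in U^\perp+V_0$, that is, $A_2\ne\emptyset$. Similarly, $\ps{?}{y_0}$ vanishes on $V_0\cap U^\perp$ if and only if $A_1\neq\emptyset$. Thus both sides vanish unless both $A_1$ and $A_2$ are non-empty. In that case, the two affine functions are constant. They are equal, because $0=\ps{v_0+v}{y}=\ps{v_0}{y}+\ps{v}{y_0}$ for $y\in A_1$ and $v\in A_2$.
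\end{proof}

\subsection{Serre duality on cochains}\label{ss:dg}

We may assume that $\ac$ is closed under shifts and cones, and we view its objects as representable dg modules. For $L\in\ac$, we realise $\nu L$ as the dg module $D\ac(L,?)[-2]$, where $D$ is the $\C$-dual. This is a dg functor of $L$. For any dg module $W$, the Yoneda lemma identifies $\Hom^\bullet(W,\nu L)$ with $D\Hom^\bullet(L,W)[-2]$. In particular, Hom complexes with source $L$ or with target $\nu L$ compute morphisms in the derived category.

The duality is given by $\ps uv=\tr_L(vu)$, where $\tr_L:\Hom^2(L,\nu L)\to\C$ is evaluation at the identity. For homogeneous $u:L\to L'$ in $\ac$ and $v:L'\to\nu L$ of total degree $2$, the Koszul rule gives
\begin{equation}\label{eq:trace}
\tr_L(vu)=(-1)^{|u||v|}\tr_{L'}(\nu u\circ v).
\end{equation}
For a cocycle $u\in\Hom^1(L,M)$, the object $\mt u$ is the graded module $M\oplus L$ with $u$ added to its differential. The functor $\nu$ preserves this construction. By \eqref{eq:trace}, the trace of a matrix on such a sum is the sum of the traces of its diagonal entries.

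\subsection{The defect}

Let $\ec$ be as in definition~\ref{def:strong}, and let $X$ be any constructible function on $\ec$. For $L,M\in\ec$, the function $X\circ\mt$ on $\E(M,\nu L)$ is constructible and homogeneous. The \emph{defect} of $\eps\in\E(L,M)$ is
$$
\delta(\eps)=\delta_X(\eps)=X(\mt\eps)-\widehat{X\circ\mt}\,(\eps)
=X(\mt\eps)-X(\nu L\oplus M)+\int_{\ps\eps\eta=1}X(\mt\eta).
$$
The pair $(L,M)$ is \emph{good} if $\delta$ vanishes on $\E(L,M)$. For a multiplicative $\nu$-invariant function, this is formula \eqref{eq:mf}. By the naturality and uniqueness of Serre duality, $\delta(\eps)$ depends only on the isomorphism class of the morphism $\mt\eps\to L$, and $\delta_{X\circ\nu}(\eps)=\delta_X(\nu\eps)$.

\begin{lem}\label{lem:defect}
\begin{enumerate}
\item If $\eps:L\to\Sigma M$ is a morphism, where $L$ and $M$ are families of objects of $\ec$, then $s\mapsto\delta(\eps_s)$ is constructible.
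\item If $X\circ\nu=X$, then $(L,M)$ is good if and only if $(M,\nu L)$ is good.
\item For $N\in\ec$, the defect of $(\eps,0)\in\E(L,M\oplus N)$ is $\delta_{X(?\oplus N)}(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use lemma~\ref{lem:free} to form the variety $S'$ of pairs $(s,t)$, where $t$ is a linear form on $\cat(L_s,\Sigma^2\nu L_s)$ such that $t(zu)$ is a perfect pairing between this space and $\End(L_s)$. It surjects onto the base. Each such $t$ is $\tr(?\circ u)$ for an automorphism $u$ of $L_s$. Computing the defect with $t$ in place of $\tr$ therefore gives $\delta(\eps_su)=\delta(\eps_s)$. The equation $t(\Sigma\eta\circ\eps_s)=1$ is algebraic, so this function is constructible on $S'$.

(2) The map $\nu:\E(L,M)\to\E(\nu L,\nu M)$ is bijective and preserves $X\circ\mt$. By \eqref{eq:trace}, we have $\ps{\eta}{\nu\eps}=-\ps\eps\eta$. Apply lemma~\ref{lem:four} (1).

(3) The function $X\circ\mt$ on $\E(M,\nu L)\oplus\E(N,\nu L)$ is homogeneous in each variable. Apply the last statement of lemma~\ref{lem:four} (2).
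\end{proof}

\subsection{Flags}

Let $M,Q,P\in\ec$. A \emph{flag of type $(M,Q,P)$} consists of cochains $a:Q\to M$, $b:P\to Q$ and $e:P\to M$ of degree $1$ with
$$
da=0,\qquad db=0,\qquad de+ab=0 .
$$
Put $N=\mt a$ and $L=\mt b$, and let $\pi:N\to Q$ be the projection. The flag defines two classes
$$
\eps=(a,e)\in\E(L,M),\qquad\gamma=(e,b)\in\E(P,N)
$$
with the same middle term. Choosing cocycles, one sees that any pair of classes $(a,\gamma)$, and any pair of classes $(b,\eps)$, comes from a flag.

For $\theta\in\E(N,\nu P)$, let $c(\theta)\in\E(M,\nu P)$ be its restriction, and put $W_\theta=\mt c(\theta)$. The composition $\mt\theta\to N\to Q$ lies in a triangle
$$
W_\theta\longrightarrow\mt\theta\longrightarrow Q\stackrel{\eps_\theta}{\longrightarrow}\Sigma W_\theta .
$$
If $c(\theta)=0$, then $\theta=f\pi$ for some $f\in\E(Q,\nu P)$, and
\begin{equation}\label{eq:split}
\eps_{f\pi}=(f,a)\in\E(Q,\nu P\oplus M),\qquad\ps{\gamma}{f\pi}=\ps bf .
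\end{equation}
The function $G(\theta)=\delta(\eps_\theta)$ is homogeneous, and it is constructible by lemma~\ref{lem:defect}~(1). It depends on $a$ and $P$, but not on $\gamma$.

\begin{prop}[Rotation formula]\label{prop:rot}
We have $\delta(\eps)-\delta(\gamma)=\widehat G(\gamma)$.
\end{prop}

\begin{proof}
Put $F(\eta)=X(\mt\eta)$ for $\eta\in\E(M,\nu L)$, and $H(\theta)=X(\mt\theta)-G(\theta)$. Since $\mt\eps=\mt\gamma$, we must show that
\begin{equation}\label{eq:FH}
\widehat F(\eps)=\widehat H(\gamma).
\end{equation}
Write $\eta=(h,c):M\to\nu Q\oplus\nu P$ and $\theta=(c,f):M\oplus Q\to\nu P$. They are cocycles when $dc=0$ and, respectively,
$$
dh+\nu b\circ c=0,\qquad df+ca=0 .
$$
We have $\ps\eps\eta=\ps ah+\ps ec$ and $\ps\gamma\theta=\ps ec+\ps bf$.

Fix a cocycle $c$. Put $W=\mt c$, $V=\E(Q,W)$ and $V'=\E(W,\nu Q)$, and let $g$ be the function $X\circ\mt$ on $V'$. Cocycles $\theta$ and $\eta$ with component $c$ define classes
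$$
v_\theta=(f,a)\in V,\qquad y_\eta=(\nu b,h)\in V' .
$$
The class $v_\theta$ is $\eps_\theta$, and the dg modules $\mt y_\eta$ and $\mt\eta$ coincide. By \eqref{eq:trace}, we have $\ps{v_\theta}{y_\eta}=\ps ah-\ps bf$. Hence
\begin{equation}\label{eq:three}
H(\theta)=\widehat g(v_\theta),\qquad F(\eta)=g(y_\eta),\qquad\ps\eps\eta=\ps\gamma\theta+\ps{v_\theta}{y_\eta}.
\end{equation}

We split both sides of \eqref{eq:FH} according to the class of $c$ in $\E(M,\nu P)$. Take first $c=0$, including the terms $F(0)$ and $H(0)$. Then $V'=\E(\nu P,\nu Q)\oplus\E(M,\nu Q)$, and $g$ is homogeneous in each variable. The contribution to the left side is the transform of $g(\nu b,?)$ at $a$. The contribution to the right side is the transform of $\widehat g(?,a)$ at $-\nu b$. They agree by lemma~\ref{lem:four} (2).

The remaining terms are integrals over $\PP\E(M,\nu P)$. So it suffices to prove, for each cocycle $c$ with non-zero class, that
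\begin{equation}\label{eq:fibre}
\int_{\eta\text{ over }c,\ \ps\eps\eta\ne0}F(\eta)=\int_{\theta\text{ over }c,\ \ps\gamma\theta\neq0}H(\theta).
\end{equation}
Let $\alpha:\E(Q,\nu P)\to V$ and $\beta:\E(M,\nu Q)\to V'$ be the natural maps, and let $V_0$ be the image of $\alpha$. By the long exact sequence and duality, the image of $\beta$ is $V_0^\perp$.

There is a cocycle $\eta_0$ over $c$ if and only if $\nu b\circ c$ is exact. In that case, with $y_0=y_{\eta_0}$, the left side of \eqref{eq:fibre} is
$$
I=\int_{h\in\E(M,\nu Q),\ \ps{\eps}{\eta_0}+\ps ah\ne0}g(y_0+\beta h).
$$
There is a cocycle $\theta_0$ over $c$ if and only if $ca$ is exact. In that case, with $v_0=v_{\theta_0}$ and $\mu=\ps\gamma{\theta_0}$, the right side is
$$
J=\int_{f\in\E(Q,\nu P),\ \mu+\ps bf\ne0}\widehat g(v_0+\alpha f).
$$

Suppose that both exist. We have $\ps ah=\ps{v_0}{\beta h}$ and $\ps bf=-\ps{\alpha f}{y_0}$, while \eqref{eq:three} gives $\ps\eps{\eta_0}=\mu+\ps{v_0}{y_0}$. Thus $I=J$ is lemma~\ref{lem:four} (3).

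Suppose that only $\eta_0$ exists. By Serre duality, there is a cocycle $u\in\Hom^0(\nu P,\nu Q)$ with $\tr_Q(uca)\ne0$. The class $h_1=uc$ satisfies $\beta h_1=0$ and $\ps a{h_1}\ne0$. On each line parallel to $h_1$, the integrand of $I$ is constant and the domain is a copy of $\C^\times$. Hence $I=0$.

Suppose that only $\theta_0$ exists. There is a cocycle $u\in\Hom^0(Q,M)$ with $\tr_Q(\nu b\circ cu)\ne0$. The class $f_1=cu$ satisfies $\alpha f_1=0$ and $\ps b{f_1}\neq0$, so $J=0$ in the same way. If neither exists, both domains in \eqref{eq:fibre} are empty.
\end{proof}

\begin{cor}\label{cor:ext}
Let $Q\to L\to P\to\Sigma Q$ be a triangle with terms in $\ec$. If $(P,M)$ and $(Q,M)$ are good for all $M\in\ec$, then $(L,M)$ is good for all $M\in\ec$.
\end{cor}

\begin{proof}
In proposition~\ref{prop:rot}, both $\delta(\gamma)$ and $G$ vanish.
\end{proof}

\section{Gluing}\label{s:glue}

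Assume c). Fix a multiplicative $\nu$-invariant map $T'\mapsto x^{T'}$ from $\add T$ to the units of $A$. A function $X$ is \emph{$T$-linear} if it is constructible and $X(B\oplus T')=x^{T'}X(B)$ for all $B$ and all $T'\in\add T$.

There are no extensions between $T$ and the objects of $\zc$. So, for a $T$-linear function, adding $T'$ to either term of a pair in $\zc$ multiplies all defects by $x^{T'}$. Whether such a pair is good thus depends only on its image in $\cat_T$.

Fix $i\le m<j$, and put $\uc=\zc^{[i,m]}$, $\vc=\zc^{[m+1,j]}$ and $\ec=\zc^{[i,j]}$. This section proves the following proposition.

\begin{prop}\label{prop:glue}
Let $X'$ and $X''$ be $T$-linear strong cluster characters on $\uc$ and $\vc$. There is a unique strong cluster character $X$ on $\ec$ which extends both.
\end{prop}

\subsection{Construction}\label{ss:constr}

An object $H$ of a noetherian abelian category has an ordinal length, defined recursively as the least ordinal greater than the lengths of all proper quotients of $H$. For $B\in\ec$, let $\ell(B)$ be the ordinal length of its cohomology $H^{m+1}(B)$ in $\cat_T$. By c) ii), the functor $\nu$ commutes with truncations and induces an autoequivalence of $\hc_{m+1}/(T)$. Hence $\ell(\nu B)=\ell(B)$. For a presentation of $B$ with terms $U,V$, we have $\ell(B)=\ell(V)$.

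\begin{lem}\label{lem:drop}
Let $U\in\uc$, $V\in\vc$ and $0\ne c\in\E(U,\nu V)$. Then $\ell(\mt c)<\ell(V)$.
\end{lem}

\begin{proof}
We have $\E(U,\nu V)\simeq\Hom(H^mU,H^{m+1}\nu V)$. By the long exact sequence, $H^{m+1}(\mt c)$ is the cokernel of the non-zero morphism corresponding to $c$.
\end{proof}

Let $Y$ be a $T$-linear function on $\ec$. For a presentation $B\oplus T'\simeq\mt\kappa$ with $\kappa\in\E(V,U)$, set
$$
X_0(B)=x^{-T'}X'(U)X''(V),\qquad
(\Phi Y)(B)=x^{-T'}\int_{c\in\E(U,\nu V),\ \ps\kappa c=1}Y(\mt c).
$$

\begin{lem}\label{lem:phi}
The functions $X_0$ and $\Phi Y$ are well defined and $T$-linear. For each family in $\ec$, there is an integer $k$ such that $\Phi^kY$ vanishes on its members for all $Y$.
\end{lem}

\begin{proof}
Remove from $U$ and $V$ their maximal summands in $\add T$, and let $T''$ be the sum of these summands. The remaining triple $(U_0,V_0,\kappa_0)$ is determined by $B$ up to isomorphism. Indeed, the truncation triangle is unique in $\cat_T$, and an isomorphism of $\cat_T$ between objects without summands in $\add T$ lifts to an isomorphism of $\cat$. By the Krull--Schmidt property, $[T'']-[T']$ is also determined by $B$. Each of our expressions is $x^{T''-T'}$ times a quantity depending only on $(U_0,V_0,\kappa_0)$. Thus both are well defined, and adding an object of $\add T$ to $B$ multiplies them by the corresponding monomial. They are constructible by lemmas~\ref{lem:cover} and~\ref{lem:defect} (1).

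Start from a family over $S_0$, and choose presentations over $S_0'\to S_0$ as in lemma~\ref{lem:cover}. Let $S_1$ be the variety of pairs $(s',c)$ with $0\ne c\in\E(U_{s'},\nu V_{s'})$. It carries the family $\mt c$. Iterating gives a tower $S_0\leftarrow S_1\leftarrow\cdots$. By lemma~\ref{lem:drop}, a compatible sequence of points would give an infinite decreasing sequence of ordinals. So some $S_k$ is empty, by (K2). The values of $\Phi Y$ on the family over $S_l$ only involve those of $Y$ on the family over $S_{l+1}$. Hence $\Phi^kY$ vanishes over $S_0$.
\end{proof}

It follows that $1+\Phi$ is invertible on $T$-linear functions. We record a consequence:
\begin{itemize}
\item[(U)] If a $T$-linear function $Y$ vanishes on all sums $U\oplus V$, and all pairs $(V,U)$ are good for it, where $U\in\uc$ and $V\in\vc$, then $Y=0$.
\end{itemize}
Indeed, these conditions give $(1+\Phi)Y=0$. This proves uniqueness in proposition~\ref{prop:glue}. For existence, define
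\begin{equation}\label{eq:series}
X=\sum_{k\ge0}(-1)^k\Phi^kX_0 .
\end{equation}
The equation $X+\Phi X=X_0$, applied with $\kappa=0$, gives
\begin{equation}\label{eq:prod}
X(U\oplus V)=X'(U)X''(V).
\end{equation}
In particular, $X$ extends $X'$ and $X''$. Applied with arbitrary $\kappa$, the same equation says that all pairs $(V,U)$ are good. By (U), we have $X\circ\nu=X$, so lemma~\ref{lem:defect} (2) is available.

\subsection{All pairs are good}

\begin{lem}\label{lem:V}
The pair $(V_0,N)$ is good for all $V_0\in\vc$ and $N\in\ec$.
\end{lem}

\begin{proof}
We may assume that $N=\mt a$, with $a\in\E(V_1,U)$, $U\in\uc$ and $V_1\in\vc$. We use induction on the natural (Hessenberg) sum of the ordinals $\ell(V_0)$ and $\ell(V_1)$. This sum is commutative and strictly increasing in each argument.

Let $\gamma\in\E(V_0,N)$, and choose a corresponding flag of type $(U,V_1,V_0)$. Its object $L$ lies in $\vc$, so $\delta(\eps)=0$. By proposition~\ref{prop:rot}, it suffices to show that $G=0$. The value $G(\theta)$ is a defect of the pair $(V_1,W_\theta)$. If $c(\theta)\ne0$, then $\ell(W_\theta)<\ell(V_0)$ by lemma~\ref{lem:drop}, and $G(\theta)=0$ by induction. If $c(\theta)=0$, then $G(\theta)=\delta(f,a)$ for some $f\in\E(V_1,\nu V_0)$, by \eqref{eq:split}.

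When $a=0$, lemma~\ref{lem:defect} (3) and \eqref{eq:prod} give $\delta(f,0)=X'(U)\,\delta_{X''}(f)=0$. This settles all cases with $a=0$ for the given value of the natural sum. For arbitrary $a$, the pair $(V_1,\nu V_0\oplus U)$ is one of those cases, so again $\delta(f,a)=0$.
\end{proof}

\begin{lem}\label{lem:U}
The pairs $(L,U_0)$ and $(U_0,L)$ are good for all $U_0\in\uc$ and $L\in\ec$.
\end{lem}

\begin{proof}
We use induction on $\ell(L)$. By lemma~\ref{lem:defect} (2), it suffices to treat $(L,U_0)$ for all $U_0$. We may assume that $L=\mt b$, with $b\in\E(V,U_1)$, $U_1\in\uc$ and $V\in\vc$.

Let $\eps\in\E(L,U_0)$, and choose a corresponding flag of type $(U_0,U_1,V)$. Its object $N$ lies in $\uc$, so $\delta(\gamma)=0$ and $\delta(\eps)=\widehat G(\gamma)$. The value $G(\theta)$ is a defect of the pair $(U_1,W_\theta)$. If $c(\theta)\ne0$, it vanishes by lemma~\ref{lem:drop} and induction.

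Suppose that $b=0$. By \eqref{eq:split}, we have $\ps\gamma\theta=0$ whenever $c(\theta)=0$. Therefore
$$
\widehat G(\gamma)=G(0)=\delta(0,a)=X''(\nu V)\,\delta_{X'}(a)=0 .
$$
This settles all cases with $b=0$ for the given value of $\ell$. For arbitrary $b$, if $c(\theta)=0$, then $W_\theta=\nu V\oplus U_0$ is one of those cases. Hence $G=0$.
\end{proof}

\noindent{\itshape End of the proof of proposition~\ref{prop:glue}.}
Every object of $\ec$ has a presentation. By the two lemmas and corollary~\ref{cor:ext}, all pairs are therefore good for $X$.

It remains to prove multiplicativity. For $N\in\ec$, the function
$$
Y_N=X(?\oplus N)-X(N)X(?)
$$
is $T$-linear, and all pairs are good for it by lemma~\ref{lem:defect} (3). If $N$ has the form $U\oplus V$, then \eqref{eq:prod} and (U) give $Y_N=0$. For any $N$, we then have $Y_N(U\oplus V)=Y_{U\oplus V}(N)=0$, and (U) gives $Y_N=0$. \qed

\section{The multiplication formula}\label{s:mf}

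\subsection{Proof of theorem~\ref{theo:main}}

Let $x^{T'}$ be the common value of the $\varphi_i$ on $T'\in\add T$. By proposition~\ref{prop:glue} and induction on $j-i$, there is a unique strong cluster character on $\zc^{[i,j]}$ extending $\varphi_i,\ldots,\varphi_j$. By uniqueness, these characters are compatible. They define a strong cluster character $X$ on $\zc$, which is constructible by lemma~\ref{lem:cover}. If $T=0$, we are done.

In general, we pass from $\zc$ to $\cat$ with the rotation formula. Put
$$
r(B)=\dim\E(T,B)=\dim\E(B,T).
$$
This is a constructible function, and $\zc$ is its zero set. Let $T'\in\add T$. For a non-zero class $\xi\in\E(T',B)$, the space $\E(T,\mt\xi)$ is the cokernel of the non-zero map $\cat(T,T')\to\E(T,B)$. Together with the dual argument, this gives
\begin{equation}\label{eq:r}
r(\mt\xi)<r(B)\quad\text{for every non-zero $\xi$ in $\E(T',B)$ or in $\E(B,T')$.}
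\end{equation}
Induction based on \eqref{eq:r} was used in \cite[theorem 6.13]{ADS} and \cite[theorem 4.1]{KPQ}, and for a uniqueness statement in \cite[lemma 1.4]{Fei}.

\medskip
\noindent{\itshape Step 1: $X$ has a unique $T$-linear extension to $\cat$ for which all pairs $(T',B)$ with $T'\in\add T$ are good.}

We use induction on $r=r(B)>0$. A basis of $\E(T,B)$ gives a class $\xi_B\in\E(T^r,B)$, unique up to $\operatorname{GL}_r(\C)$. The equation $\delta(\xi_B)=0$ reads
\begin{equation}\label{eq:rec}
x^{rT}X(B)=X(\mt\xi_B)+\int_{\ps{\xi_B}{\eta}=1}X(\mt\eta).
\end{equation}
By \eqref{eq:r}, it determines $X(B)$. This uniqueness argument applies to any $T$-linear function. We take \eqref{eq:rec} as the definition of $X(B)$, and provisionally put $X=0$ on the objects with larger $r$. The resulting function is constructible by lemmas~\ref{lem:free} and~\ref{lem:defect} (1). It is $T$-linear because $\xi_{B\oplus T'}=(\xi_B,0)$.

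Let $T_1,T_2\in\add T$ and $\xi_k\in\E(T_k,B)$, with $\xi_1\neq0$. Consider the flag of type $(B,T_1,T_2)$ with $a=\xi_1$, $b=0$ and $e=\xi_2$. We have $r(N)<r$, so $\delta(\gamma)=0$ by induction. Since $\E(T_1,\nu T_2)=0$, each non-zero $\theta$ has $c(\theta)\ne0$. Then $r(W_\theta)<r$, and $G(\theta)=0$. Proposition~\ref{prop:rot} and lemma~\ref{lem:defect} (3) now give
$$
\delta(\xi_1,\xi_2)=G(0)=x^{T_2}\delta(\xi_1).
$$
If also $\xi_2\ne0$, symmetry yields $x^{T_2}\delta(\xi_1)=x^{T_1}\delta(\xi_2)$. Taking $\xi_2=\xi_B$, we get $\delta(\xi_1)=0$. The zero class has defect zero by $T$-linearity. This completes the induction. The final function is constructible, since $r$ is bounded on each family. It is $\nu$-invariant by uniqueness.

\medskip
\noindent{\itshape Step 2: Fix $M$, and let $r(B)>0$. If $(B',M)$ is good whenever $r(B')<r(B)$, then $(B,M)$ is good.}

Let $\xi\in\E(B,M)$, and choose a non-zero $f\in\E(B,\nu T)$. Consider the flag of type $(M,\nu T,B)$ with $a=0$, $b=f$ and $e=\xi$. Its function $G$ vanishes by step 1. We also have $\delta(\eps)=0$, because $r(\mt f)<r(B)$. Hence the class $(f,\xi)\in\E(B,\nu T\oplus M)$ has defect zero.

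Now consider the flags of type $(M,B,T)$ with $a=\xi$, where $\gamma$ runs through $\E(T,N)$. They share the same function $G$. By step 1, $\delta(\gamma)=0$, so $\widehat G(\gamma)=\delta(\eps)$. This is a defect of $(\mt b,M)$, and it vanishes unless the class $b$ is zero. By \eqref{eq:split}, the support of $\widehat G$ is thus orthogonal to $f\pi$. Lemma~\ref{lem:four} (1) gives $G(f\pi)=\widehat G(0)=G(0)$. Therefore
$$
x^T\delta(\xi)=G(0)=G(f\pi)=\delta(f,\xi)=0 .
$$

\medskip
\noindent{\itshape Step 3: conclusion.}
Pairs of objects of $\zc$ are good. By step 2, so are all pairs $(B,M)$ with $M\in\zc$. By lemma~\ref{lem:defect} (2), so are all pairs with $B\in\zc$. By step 2 again, all pairs are good.

As in section~\ref{s:glue}, all pairs are then good for $Y_N=X(?\oplus N)-X(N)X(?)$. If $N\in\zc$, this function vanishes on $\zc$, hence everywhere by the uniqueness in step 1. Since $Y_N(B)=Y_B(N)$, the same argument then applies to every $N$. Thus $X$ is a strong cluster character, and uniqueness has been shown at each stage. \qed

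\subsection{Consequences}

\noindent{\itshape Proof of corollary~\ref{cor:can}.}
Define $\varphi_i$ on $\hc_i$ by $\varphi_i(T')=x^{T'}$ for $T'\in\add T$, and by zero elsewhere. This function is multiplicative and $\nu$-invariant. The function $\dim\cat(T,?)$ is bounded on a family, so only finitely many objects of $\add T$ occur in it, and $\varphi_i$ is constructible by (F2). If $L$ or $M$ is non-zero in the abelian category $\hc_i/(T)$, then so are all middle terms in \eqref{eq:mf}, and both sides vanish. Otherwise $\E(L,M)=0$, and \eqref{eq:mf} is clear. So theorem~\ref{theo:main} applies.

Let $T$ be cluster-tilting: it is rigid, and $\E(M,T)=0$ implies $M\in\add T$. The space $\E(\nu^{-1}T,T)\simeq D\E(T,T)$ vanishes. Hence $\nu T\simeq T$ and $\zc=\add T$.

Assume in addition that $\cat$ is 2-Calabi--Yau. The map $M\mapsto X^T_{\Sigma M}$ sends $T'$ to $x^{T'}$. By \cite[theorem 2.10]{KPQ}, applied to the line spanned by $\eps$, it satisfies \eqref{eq:mf} provided that $\cat$ has constructible cones. This condition, from \cite{P2}, asks that the sequence of $\End(T)$-modules obtained by applying $\cat(T,?)$ to the triangle of $\eps$ depend constructibly on $\eps$, for any object $T$. It holds here by (F1) and lemma~\ref{lem:free}. Both $X$ and $X^T_{\Sigma?}$ therefore satisfy the recursion \eqref{eq:rec}, and they are equal. \qed

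\medskip
\noindent{\itshape Proof of corollary~\ref{cor:simple}.}
Condition c) holds, so it suffices to construct each $\varphi_i$. Write $\hc=\hc_i$ and $\overline\hc=\hc/(T)$. By proposition~\ref{prop:IY}, $\E$ is the functor $\Ext^1$ of the abelian category $\overline\hc$.

We first define a map $w:\operatorname{obj}(\hc)\to K_0(\add T)$, additive on triangles, with $w(T')=[T']$ and $w(S_{i,k})=0$. We use induction on the length in $\overline\hc$. A maximal subobject of $M$ gives a triangle $M_1\to M\oplus T'\to S\to\Sigma M_1$, with $S$ one of the $S_{i,k}$. Set $w(M)=w(M_1)-[T']$. As in lemma~\ref{lem:phi}, this depends only on the subobject. The intersection of two distinct maximal subobjects gives a triangle $K\to M\oplus T'\to S\oplus S'\to\Sigma K$. By the octahedral axiom, both subobjects lead to the value $w(K)-[T']$. Thus $w$ is well defined. Additivity on a triangle $M\to B\to L\to\Sigma M$ follows by induction on the length of $L$, applying the octahedral axiom to a simple quotient of $L$.

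Next we follow the argument of \cite{GLS}. For $M$ of length $d$ in $\overline\hc$, let $\Fl M$ be the variety of its composition series, and put
$$
\psi(M)=\frac{\chi(\Fl M)}{d!},\qquad
\varphi_i(M)=\psi(M)\,x^{w(M)}\prod_ky_{i,k}^{[M:S_{i,k}]} .
$$
The map $w$ and the multiplicities are constant on each family of iterated extensions of given simple objects. So they are constructible, by (F2) and (K1). The objects of Loewy length at most $d$ form a module category, with a projective generator $P$. In a family, the modules
$$
\cat_T(P,M_s)=\operatorname{Coker}\big(\cat(T,M_s)\otimes\cat(P,T)\to\cat(P,M_s)\big)
$$
vary algebraically on strata, by lemma~\ref{lem:free}. Hence $\psi$ is constructible. The fixed points in $\Fl(L\oplus M)$ for the action of $\C^\times$ scaling $L$ are the shuffles of composition series of $L$ and $M$. Hence $\psi$ is multiplicative.

Let $S$ be simple. For $M_\bullet\in\Fl M$ and $0\le t\le d$, let $K(M_\bullet,t)$ be the image of $\E(S,M_t)\to\E(S,M)$. Its orthogonal is the kernel of $\E(M,S)\to\E(M_t,S)$. Let $\eps\in\E(S,M)$ and $\eta\in\E(M,S)$. A composition series of $\mt\eps$ or of $\mt\eta$ induces a series $M_\bullet$ and a position $t$ at which $S$ is inserted. For $\eps$, the series over $(M_\bullet,t)$ correspond to the splittings of the push-out to $M/M_t$. For $\eta$, they correspond to the splittings of the pull-back to $M_t$. These sets are empty or affine spaces, so
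$$
\psi(\mt\eps)=\frac1{(d+1)!}\sum_{t=0}^d\int_{\Fl M}\one_{K(M_\bullet,t)}(\eps),
$$
$$
\psi(\mt\eta)=\frac1{(d+1)!}\sum_{t=0}^d\int_{\Fl M}\one_{K(M_\bullet,t)^\perp}(\eta).
$$
The first function is the transform of the second, so $(S,M)$ is good for $\psi$. By corollary~\ref{cor:ext}, all pairs in $\hc$ are good for $\psi$. The monomial factor of $\varphi_i$ is the same in all terms of \eqref{eq:mf}. Thus $\varphi_i$ is a strong cluster character, and theorem~\ref{theo:main} applies. \qed

\section{Examples}\label{s:ex}

In the first two examples, $T=0$ and the spaces $\bigoplus_i\cat(L,\Sigma^iM)$ are finite-dimensional. A non-zero category with this property has no cluster-tilting object. Indeed, all high shifts of an indecomposable object would be summands of it, and these shifts are pairwise non-isomorphic.

\subsection{Surfaces}\label{ss:surf}

Let $Y$ be a smooth projective surface and $\cat=D^b(\operatorname{coh}Y)$. Then $\nu=?\otimes\omega_Y$ preserves the standard t-structure, whose heart is noetherian. Every coherent sheaf occurs in the universal quotient over one of countably many Quot schemes. Over a smooth affine stratum $\operatorname{Spec}R$, this quotient is a family in our sense, because the perfect complexes on $Y\times\operatorname{Spec}R$ are generated by pull-backs from $Y$. Thus c) holds.

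Corollary~\ref{cor:can} gives a unique strong cluster character $X:D^b(\operatorname{coh}Y)\to\Z$ vanishing on all shifts of non-zero sheaves. If $Y$ is a K3 or an abelian surface, it is a cluster character in the sense of \cite{P1}. Let $B$ be a non-zero complex with cohomology sheaves $F'$ in degree $-1$ and $F$ in degree $0$, and with class $\kappa\in\Ext^2(F,F')$. Then
$$
X(B)=-\int_{f\in\Hom(F',F\otimes\omega_Y),\ \ps\kappa f=1}X(\operatorname{cone}f),
$$
and this recursion terminates by lemma~\ref{lem:phi}. For instance, if $\omega_Y$ is trivial, $F'=F$, $\End F=\C$ and $\kappa\ne0$, then $X(B)=-1$.

\subsection{Preprojective algebras}

Let $\Pi$ be the dg preprojective algebra of a finite quiver without loops, that is, the 2-Calabi--Yau completion \cite{Ke} of its path algebra. Let $\cat$ be the thick subcategory of its derived category generated by the simple modules at the vertices. It is 2-Calabi--Yau, and the nilpotent modules over the ordinary preprojective algebra form the heart of a bounded t-structure. Corollary~\ref{cor:simple} gives a strong cluster character $\cat\to\Q[y_{i,k}]$. On each shift of the heart, it is a specialisation of the evaluation forms of \cite{GLS}.

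For the quiver with one vertex, write $S_i$ for the simple object in degree $i$ and $y_i=X(S_i)$. Put $M_{i,i-1}=0$ and $M_{i,i}=S_i$. For $j>i$, let $M_{i,j}$ be the non-split extension of $S_j$ by $M_{i,j-1}$. The non-split extension in the other direction is $M_{i,j-2}$, so that
$$
X(M_{i,j})=y_jX(M_{i,j-1})-X(M_{i,j-2}).
$$
Thus $X(M_{i,j})$ is the continuant in $y_i,\ldots,y_j$. For example,
$$
X(M_{0,2})=y_0y_1y_2-y_0-y_2 .
$$

\subsection{A category with no rational cluster character}\label{ss:counter}

Let $\cat$ be the stable category of finite-dimensional modules over $\C[t]/(t^2)$. It satisfies a) and is 2-Calabi--Yau in the sense of \cite{P1}. It has one indecomposable object $S$, with $\E(S,S)=\C$, and the non-split triangles have middle term $0$. A cluster character with $X(0)=1$ must therefore satisfy
$$
X(S)^2=2 .
$$
So there is none with values in a field $\Q(x_1,\ldots,x_n)$, and a) and b) alone do not imply the existence of a character with values in Laurent polynomials over $\Z$. We do not know whether they imply the existence of a strong cluster character with values in some field.

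\end{document}
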